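\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand*\mR{\mathbb{R}}
\newcommand*\mW{\mathcal{W}}
\newcommand*\eps{\varepsilon}
\newcommand*\AJ{\textnormal{\textbf{A1}}}
\newcommand*\AD{\textnormal{\textbf{A2}}}
\newcommand*\AT{\textnormal{\textbf{A3}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Reduction of integration domain by a pointwise estimate]{Reduction of integration domain in Triebel--Lizorkin spaces by a pointwise estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 42B25}

\begin{document}

\begin{abstract}
We give a short proof of Rutkowski's theorem that, on a uniform domain, a generalized Triebel--Lizorkin seminorm is controlled by the differences over distances smaller than the distance to the boundary. The theorem follows from a pointwise bound by a Marcinkiewicz integral. The argument needs only one-sided scaling of the kernel and includes the endpoint $q=1$.
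\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subsetneq\mR^d$, $d\geq1$, be a domain, possibly unbounded, and put $\delta(x)=\dist(x,\partial\Omega)$. Fix $1\leq q\leq p<\infty$, $\theta\in(0,1]$, a Borel function $\phi\colon(0,\infty)\to(0,\infty)$, and the kernel
\[
K(x,y)=|x-y|^{-d}\phi(|x-y|)^{-q}.
\]
With a measurable function $f$ on $\Omega$ we associate
\begin{align*}
F(x)&=\Big(\int_\Omega|f(x)-f(y)|^qK(x,y)\,dy\Big)^{\frac1q},\\
G(x)&=\Big(\int_{B(x,\theta\delta(x))}|f(x)-f(y)|^qK(x,y)\,dy\Big)^{\frac1q}.
\end{align*}
Then $\|F\|_{L^p(\Omega)}$ is the \textit{full seminorm} of $f$ and $\|G\|_{L^p(\Omega)}$ is the \textit{truncated seminorm}. We compare them under a single condition on the kernel: for some $s\in(0,1]$ and $C_0\geq1$,
\begin{equation}\label{eq:scaling}
\phi(t)\leq C_0\,(t/r)^s\,\phi(r),\qquad 0<t\leq r<\diam(\Omega).
\end{equation}

\begin{theorem}\label{th:main}
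Let $\Omega$ be uniform, $1\leq q\leq p<\infty$ and $0<\theta\leq1$. If \eqref{eq:scaling} holds, then for every measurable $f$,
\[
\|G\|_{L^p(\Omega)}\leq\|F\|_{L^p(\Omega)}\leq C\,\|G\|_{L^p(\Omega)},\qquad C=C(p,q,\theta,\Omega,s,C_0).
\]
In particular, this is true if $q>1$ and $K$ satisfies the assumptions \AJ, \AD, \AT\ recalled in Subsection \ref{sec:a}, and then $C$ depends only on $p,q,\theta,\Omega$ and the constant in \AD.
\end{theorem}

The second assertion is the theorem of Rutkowski \cite[Theorem 1.1]{R}. For $\phi(r)=r^s$ it goes back to Seeger \cite{See} and to Prats and Saksman \cite[Theorem 1.6]{PS}; see also Dyda \cite{Dy} for Lipschitz domains and $p=q$, and Prats \cite{P} for unbounded domains and $q=1$.

For $p=q$ and bounded $\Omega$ there are related results by Kassmann and Wagner \cite{KW}, a weighted version by Kijaczko \cite{Ki}, and a recent direct proof, covering $p=1$, by Harutyunyan \cite{H}. A remark in \cite[Section 2]{KW} also states, without details, that the method of \cite{PS} extends to mixed exponents under a one-sided condition like \eqref{eq:scaling}.

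Our contribution is the proof. In \cite{R}, following \cite{PS}, the full seminorm is dualized in $L^p(L^q)$ and each chain of Whitney cubes is cut at its central cube. Since the mixed norm is not symmetric in $x$ and $y$, the two halves need different arguments. This leads to four terms, which are estimated separately by means of shadows of cubes and several summation lemmas. We keep the chain whole and take the $q$-th power for a fixed pair $(x,y)$. From then on everything is linear in $G^q$, and one integration in $y$ gives
\begin{equation}\label{eq:pointwise}
F^q\lesssim G^q+T(G^q)\quad\text{in }\Omega,\qquad\text{where}\quad Tu(x)=\int_\Omega\frac{\delta(z)^s\,u(z)}{(\delta(z)+|x-z|)^{d+s}}\,dz.
\end{equation}
The exponent $p$ enters only through the boundedness of $T$ on $L^{p/q}$. The one result that we quote is the Hardy--Littlewood maximal theorem.

The tools are not new. Chains of Whitney cubes in uniform domains are due to Jones \cite{J}. In John domains, $|f(x)-\mathrm{const}|$ was bounded by a potential of $G$ in the work on fractional Poincar\'e inequalities by Hurri-Syrj\"anen and V\"ah\"akangas \cite{HV} and Drelichman and Dur\'an \cite[Proposition 3.1]{DD}. Using H\"older's inequality along a path and then counting the paths through a given point is familiar from the comparison of Markov chains, see Diaconis and Saloff-Coste \cite{DSC}. The operator $T$ is the classical modified Marcinkiewicz integral \cite{FS,Y}, and discrete sums of this type appear in \cite[Section 3]{P}.

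In Section 2 we recall the assumptions and prove four elementary lemmas. In Section 3 we deduce \eqref{eq:pointwise} and Theorem \ref{th:main}. Section 4 illustrates the scope of \eqref{eq:scaling}.

\section{Preliminaries and assumptions}

The constants hidden in $\lesssim$ and $\approx$ depend at most on $p,q,\theta,s,C_0$, the dimension, and the constants $C_\mW,\eps$ of Subsection \ref{sec:w}. All our integrands are nonnegative, and the integrals are allowed to be infinite.

\subsection{Assumptions on the kernel}\label{sec:a}
For $q>1$ put $t_1=\min(q,p-\frac pq)$, $t_2=\frac1{q-1}$ and $N(r)=\inf\{k\in\mathbb N:2^kr>\diam(\Omega)\}$. The hypotheses of \cite{R} are:
\begin{enumerate}
\item[\AJ] $\int_{\mR^d}(1\wedge|y|^q)K(0,y)\,dy<\infty$;
\item[\AD] $\phi$ is increasing and, for $0<r<\diam(\Omega)$,
\[
\sum_{k=1}^{N(r)}\frac{\phi(r)^{t_1}}{\phi(2^kr)^{t_1}}\leq C_2,\qquad \sum_{k=1}^\infty\frac{\phi(2^{-k}r)^{t_2}}{\phi(r)^{t_2}}\leq C_2;
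\]
\item[\AT] $\phi(2r)\leq C_3\phi(r)$ for $0<r<3\diam(\Omega)$.
\end{enumerate}
That they force power decay was observed in \cite[Subsection 4.2]{R} by means of O-regular variation. The following direct argument uses only the monotonicity and the second series.

\begin{lemma}\label{lem:scaling}
\AD\ implies \eqref{eq:scaling} with $C_0=2$ and $s=1/m$, where $m=\lceil2^{t_2}C_2\rceil$.
\end{lemma}
\begin{proof}
The first $m$ terms of the second series give $m\,\phi(2^{-m}r)^{t_2}\leq C_2\phi(r)^{t_2}$, so $\phi(2^{-m}r)\leq\phi(r)/2$. If $2^{-m(j+1)}<t/r\leq2^{-mj}$ with an integer $j\geq0$, then $\phi(t)\leq2^{-j}\phi(r)\leq2(t/r)^{1/m}\phi(r)$.
\end{proof}

\subsection{Whitney decomposition and uniform domains}\label{sec:w}
We use the definition of a uniform domain from \cite{PS,R} and list only the parts that we need. Write $l(Q)$ for the side length of a cube and $D(Q,S)=l(Q)+\dist(Q,S)+l(S)$. A uniform domain $\Omega$ is the union of a family $\mW$ of closed cubes with disjoint interiors such that, for some $C_\mW,\eps>0$ and all $Q,S\in\mW$:
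\begin{itemize}
\item $C_\mW l(Q)\leq\dist(Q,\partial\Omega)\leq4C_\mW l(Q)$, so that $\delta\approx l(Q)$ on $Q$;
\item $l(Q)\leq2l(S)$ whenever $Q$ and $S$ intersect;
\item there is a finite chain of cubes of $\mW$ from $Q$ to $S$, with consecutive cubes intersecting, each member $R$ of which satisfies
\begin{equation}\label{eq:admissible}
\eps\,\big(D(Q,R)\wedge D(R,S)\big)\leq l(R)\leq\eps^{-1}D(Q,S).
\end{equation}
\end{itemize}

For a constant $A\geq1/\theta$, to be fixed in the next lemma, we let
\begin{align*}
\Gamma(x,y)&=\big\{z\in\Omega:\ A^{-1}\big(|z-x|\wedge|z-y|\big)\leq\delta(z)\leq A|x-y|\big\},\\
h(z)&=\delta(z)^{-d}\int_{B(z,\delta(z)/A)}|f(z)-f(w)|\,dw.
\end{align*}
The lemma is the only place where cubes and uniformity are used.

\begin{lemma}\label{lem:chain}
Let $\Omega$ be uniform. There is $A=A(\theta,d,C_\mW,\eps)\geq1/\theta$ such that, for all $x,y\in\Omega$ with $|x-y|\geq\theta\delta(x)$, we have $x,y\in\Gamma(x,y)$ and, for every measurable $f$,
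\begin{equation}\label{eq:chain}
|f(x)-f(y)|\lesssim h(x)+h(y)+\int_{\Gamma(x,y)}\frac{h(z)}{\delta(z)^d}\,dz.
\end{equation}
\end{lemma}
\begin{proof}
Take $Q,S\in\mW$ with $x\in Q$, $y\in S$, and a chain between them as above. Since $\delta(x)\leq|x-y|/\theta$ and $\delta(y)\leq\delta(x)+|x-y|$, we have $D(Q,S)\lesssim|x-y|$. If $z$ lies in a cube $R$ of the chain, then $|z-x|\leq\sqrt d\,D(Q,R)$, $|z-y|\leq\sqrt d\,D(R,S)$ and $\delta(z)\approx l(R)$. So by \eqref{eq:admissible} the whole chain, including $x$ and $y$, lies in $\Gamma(x,y)$ if $A$ is large enough. We fix such an $A$.

Let $L$ be the least integer greater than $3\sqrt d\,A/C_\mW$, and cut each cube of $\mW$ into $L^d$ equal closed cubes, called \textit{cells}. Suppose that cells $P,P'$ intersect (possibly $P=P'$) and $z\in P$. Then $|P'|\approx\delta(z)^d$, and every $w\in P'$ satisfies $|z-w|\leq3\sqrt d\,l(P)<\delta(z)/A$. Hence
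\begin{equation}\label{eq:step}
\frac1{|P'|}\int_{P'}|f(z)-f(w)|\,dw\lesssim h(z).
\end{equation}

The union of the chain is connected and consists of finitely many closed cells. Among them we can therefore find distinct cells $P_1\ni x,P_2,\ldots,P_n\ni y$, with consecutive ones intersecting. Average the inequality
\[
|f(x)-f(y)|\leq|f(x)-f(z_1)|+|f(y)-f(z_n)|+\sum_{i=1}^{n-1}|f(z_i)-f(z_{i+1})|
\]
over $(z_1,\ldots,z_n)\in P_1\times\cdots\times P_n$. By \eqref{eq:step},
\[
|f(x)-f(y)|\lesssim h(x)+h(y)+\sum_{i=1}^{n-1}\frac1{|P_i|}\int_{P_i}h(z)\,dz.
\]
This gives \eqref{eq:chain}, because the cells $P_i\subseteq\Gamma(x,y)$ have disjoint interiors and $|P_i|\approx\delta^d$ on $P_i$.
\end{proof}

Next we integrate over the set $\{(y,z):z\in\Gamma(x,y)\}$, once in each variable.

\begin{lemma}\label{lem:gamma}
Let $0<s\leq1$. For all $x,y\in\Omega$ and all $x,z\in\Omega$, respectively,
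\begin{align}
\int_{\Gamma(x,y)}\delta(z)^{s-d}\,dz&\lesssim|x-y|^s,\label{eq:inz}\\
\int_{\{y\in\Omega:\,z\in\Gamma(x,y)\}}\frac{dy}{|x-y|^{d+s}}&\lesssim\frac{\delta(z)^d}{(\delta(z)+|x-z|)^{d+s}}.\label{eq:iny}
\end{align}
\end{lemma}
\begin{proof}
If $z\in\Gamma(x,y)$, then $|z-v|\leq A\delta(z)\leq A^2|x-y|$ for $v=x$ or $v=y$. As $s\leq d$, the integral in \eqref{eq:inz} is at most $2A^{d-s}\int_{|\xi|\leq A^2|x-y|}|\xi|^{s-d}\,d\xi\lesssim|x-y|^s$.

The same inequalities show that $\rho:=\delta(z)+|x-z|\leq3A^2|x-y|$ for every $y$ occurring in \eqref{eq:iny}. If $|z-x|\leq A\delta(z)$, then $\rho\lesssim\delta(z)$, and the integral is $\lesssim\rho^{-s}\lesssim\delta(z)^d\rho^{-d-s}$. Otherwise every such $y$ satisfies $|z-y|\leq A\delta(z)$, so we integrate a function $\lesssim\rho^{-d-s}$ over a set of measure $\lesssim\delta(z)^d$.
\end{proof}

\subsection{The Marcinkiewicz integral}
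The next lemma and its proof are classical, cf.\ \cite{FS,Y}. We use the fact that the Hardy--Littlewood maximal operator $M$ is bounded on $L^b(\mR^d)$ for $1<b\leq\infty$, see \cite[Chapter I, Theorem 1]{St}.

\begin{lemma}\label{lem:T}
For $1\leq a<\infty$ and $u\geq0$ we have $\|Tu\|_{L^a(\Omega)}\leq C(a,d,s)\|u\|_{L^a(\Omega)}$.
\end{lemma}
\begin{proof}
Let $a'\in(1,\infty]$ be the conjugate exponent and let $0\leq g\in L^{a'}(\mR^d)$. For $t>0$, splitting $\mR^d$ into the sets $\{x:2^kt\leq t+|x-z|<2^{k+1}t\}$ gives
\[
\int_{\mR^d}\frac{t^s\,g(x)\,dx}{(t+|x-z|)^{d+s}}\leq\sum_{k=0}^\infty\frac{2^{-ks}}{(2^kt)^d}\int_{B(z,2^{k+1}t)}g(x)\,dx\leq C(d,s)Mg(z).
\]
Take $t=\delta(z)$. By Tonelli's theorem and the maximal theorem,
\[
\int_\Omega g\,Tu\leq C(d,s)\int_\Omega u\,Mg\leq C(a,d,s)\|u\|_{L^a(\Omega)}\|g\|_{L^{a'}(\mR^d)},
\]
and the lemma follows by duality.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

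\begin{proof}[Proof of Theorem \ref{th:main}]
Since $G\leq F$, only the upper bound needs proof, and by Lemma \ref{lem:scaling} it is enough to work under \eqref{eq:scaling}.

Fix $x,y\in\Omega$ with $r:=|x-y|\geq\theta\delta(x)$. As $\Omega$ is open, $r<\diam(\Omega)$. Let $z\in\Gamma(x,y)$ and $0<|z-w|<\delta(z)/A$. Then $|z-w|<r$, so \eqref{eq:scaling} gives
\[
K(z,w)^{-1}\lesssim\delta(z)^d\,(\delta(z)/r)^{sq}\,\phi(r)^q.
\]
Also $w\in B(z,\theta\delta(z))$, because $A\geq1/\theta$. By H\"older's inequality,
\[
h(z)\lesssim\Big(\delta(z)^{-d}\int_{B(z,\delta(z)/A)}|f(z)-f(w)|^q\,dw\Big)^{\frac1q}\lesssim\phi(r)\,(\delta(z)/r)^s\,G(z).
\]
This applies in particular to $z=x$ and $z=y$, so Lemma \ref{lem:chain} yields
\[
\frac{|f(x)-f(y)|}{\phi(r)}\lesssim\frac1{r^s}\Big(\delta(x)^sG(x)+\delta(y)^sG(y)+\int_{\Gamma(x,y)}\delta(z)^{s-d}G(z)\,dz\Big).
\]
The right-hand side is $\int G\,d\mu$ for a measure $\mu$ of total mass $\lesssim1$, by \eqref{eq:inz} and the bounds $\delta(x),\delta(y)\leq Ar$. Thus $(\int G\,d\mu)^q\lesssim\int G^q\,d\mu$, and after division by $r^d$ we get
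\begin{equation}\label{eq:key}
|f(x)-f(y)|^qK(x,y)\lesssim\frac{\delta(x)^sG(x)^q+\delta(y)^sG(y)^q+\int_{\Gamma(x,y)}\delta(z)^{s-d}G(z)^q\,dz}{|x-y|^{d+s}}.
\end{equation}

Now keep $x$ fixed and integrate \eqref{eq:key} over $y\in\Omega\setminus B(x,\theta\delta(x))$. The first term contributes $\lesssim G(x)^q$. The second contributes $\lesssim T(G^q)(x)$, since $\delta(y)+|x-y|\leq(A+1)|x-y|$. By Tonelli's theorem and \eqref{eq:iny}, the third contributes at most
\[
\int_\Omega\delta(z)^{s-d}G(z)^q\int_{\{y\in\Omega:\,z\in\Gamma(x,y)\}}\frac{dy}{|x-y|^{d+s}}\,dz\lesssim T(G^q)(x).
\]
The rest of $F(x)^q$, namely the integral over $B(x,\theta\delta(x))$, is $G(x)^q$. This proves \eqref{eq:pointwise}. Lemma \ref{lem:T} with $a=p/q\geq1$ now gives
\[
\|F\|_{L^p(\Omega)}^q=\|F^q\|_{L^{p/q}(\Omega)}\lesssim\|G^q\|_{L^{p/q}(\Omega)}=\|G\|_{L^p(\Omega)}^q.\qedhere
\]
\end{proof}

\section{Examples of $\phi$}

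\begin{example}
The function $\phi(r)=r^se^r$, $0<s<1$, corresponds to an exponentially tempered kernel. It satisfies \eqref{eq:scaling} with $C_0=1$, so Theorem \ref{th:main} applies on every uniform domain, although \AT\ fails when the domain is unbounded.
\end{example}

\begin{example}
One cannot allow $s=0$ in \eqref{eq:scaling}. For $\phi\equiv1$, $\Omega=(0,1)$, $p=q=2$ and $\theta=\frac12$, the two seminorms are not comparable, as shown in \cite[Subsection 4.3]{R}.
\end{example}

\end{document}
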